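# Distribution and quantile estimation under double truncation and random biased sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doubly truncated data arise when a value is recorded only if it falls in a random window. The large sample theory of their nonparametric maximum likelihood estimator has relied on sampling probabilities that are bounded away from zero. We regard each observation as a sample of size one from its own population in a density ratio model, and we analyze the resulting dual empirical likelihood. Suppose that the model is identifiable and that an observation and its window have finite chi-square information. We prove that the estimator then exists with probability tending to one and is consistent. It is asymptotically normal and efficient for every linear functional whose information bound is finite, and the likelihood ratio is asymptotically chi-square. This extends Woodroofe's theorem from half lines to arbitrary truncation sets. Under interval sampling of a bounded variable, consistency requires only identifiability. An example shows that the exponent in our condition cannot be lowered. The same theorems cover semiparametric exponential family regression with an unbounded response.

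*Key words and phrases.* Bahadur representation, density ratio model, Efron–Petrosian estimator, empirical likelihood, semiparametric efficiency.

## 1. Introduction

In many studies a value is recorded only if it falls in a window that changes from unit to unit. A quasar enters a survey only if its luminosity lies between two limits set by its distance. A patient enters a registry only if the disease is diagnosed between two calendar dates, which confines the age at onset to an interval. Such data are called doubly truncated. Their empirical distribution is biased, and the standard remedy is the nonparametric maximum likelihood estimator (NPMLE) of Turnbull (1976) and Efron and Petrosian (1999).

Let $F$ be the distribution of interest, let $K$ be the distribution of the window $I$, and put $g(x)=K(I\ni x)$. When the windows are half lines, the NPMLE is the product-limit estimator of Lynden-Bell (1971) and is well understood. Woodroofe (1985) proved its consistency, and he obtained Gaussian limits under the conditions

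$$\int \frac{dF}{g}<\infty,\qquad \int_{F(I)>0}\frac{dK}{F(I)}<\infty. \tag{1.1}$$

Stute and Wang (2008) treated integrals of the estimator, and Li (1995) treated likelihood ratios. These arguments use the product form.

With two limits there is no product form. Xiao and Hudgens (2019) characterized the samples for which a unique NPMLE exists. Its consistency and asymptotic normality were studied by Shen (2010), and an i.i.d. representation was derived by de Uña-Álvarez and Van Keilegom (2021). To our knowledge, the available proofs keep $g(x)$ or $F(I)$ away from zero, and it has remained open whether Woodroofe's theorem holds for two-sided windows.

We settle this problem in a more general model. Let $(X_i,T_i)$, $i=1,\dots,n$, be i.i.d. The variable $T$ has an arbitrary distribution $\nu$, and given $T=t$ the distribution of $X$ is

$$dF_t(x)=\frac{w(x,t)\exp\{\beta^\top q(x,t)\}}{W(t)}\,dF(x). \tag{1.2}$$

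Here $w\ge0$ and $q\in\mathbb R^d$ are known functions, $F$ and $\beta$ are unknown, and $W(t)$ is a normalizing constant. We allow $d=0$. Truncation is the case where $d=0$, $T$ is the window and $w(x,I)=1(x\in I)$.

When $T$ takes finitely many values, (1.2) is the biased sampling or density ratio model (DRM), whose theory is classical [Vardi (1985); Gill, Vardi and Wellner (1988); Qin and Zhang (1997); Gilbert (2000)]. When $w=1$ and $q=tx$, it is the regression model of Luo and Tsai (2012) and Diao, Ning and Qin (2012). The proofs that we know for that model, and for the related model of Huang (2014), assume a bounded response.

Our approach comes from Chen and Liu (2013). They pool finitely many samples under a DRM and pass to a concave dual of the empirical likelihood (EL). They then write the fitted distribution as an oracle-weighted empirical distribution plus a term that is linear in the estimated parameters. We carry out this program with $n$ populations of one observation each. The dual then has dimension $n+d$, and its coefficients may be zero or unbounded. The main new step is to show that a minimizer over a fixed box is a global minimizer, which needs no pointwise bound on the coefficients.

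Two further ideas come from entropic optimal transport, which has a similar dual. Rigollet and Stromme (2025) and González-Sanz and Hundrieser (2023) work in empirical $L^2$ norms, for independent samples and kernels bounded above and below. Harchaoui, Liu and Pal (2024) use square integrability of the kernel to study an estimator based on permanents.

Section 2 introduces the EL and establishes consistency. Section 3 gives the linear representation, Section 4 treats efficiency, and Section 5 treats confidence intervals. Section 6 verifies our conditions for truncation and regression, and shows what can go wrong without them. All proofs are in the Appendix.

## 2. Empirical likelihood under random biased sampling

Write $w_{ij}=w(X_i,T_j)$ and $q_{ij}=q(X_i,T_j)$. If $F$ puts mass $p_i>0$ on $X_i$, with $\sum p_i=1$, the EL is

$$L(p,\beta)=\prod_{j=1}^n\frac{p_jw_{jj}\exp(\beta^\top q_{jj})}{\sum_ip_iw_{ij}\exp(\beta^\top q_{ij})}.$$

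Let $(\hat p,\hat\beta)$ be its maximizer, and let $\hat F=\sum\hat p_i\delta_{X_i}$. For doubly truncated data, $\hat F$ is the Efron–Petrosian estimator.

Consider the function

$$\sum_{i,j}p_iw_{ij}\exp(\eta_j+\beta^\top q_{ij})-\sum_i(\log p_i+\eta_i+\beta^\top q_{ii}), \tag{2.1}$$

which is convex in $(\log p,\eta,\beta)$. Minimizing over $\eta$ gives $-\log L$, up to a constant. Minimizing over unnormalized $p$ gives, up to a constant, the negative of

$$\ell_n(\eta,\beta)=-\sum_i\log\sum_jw_{ij}\exp(\eta_j+\beta^\top q_{ij})+\sum_j(\eta_j+\beta^\top q_{jj}).$$

This is the dual likelihood of the DRM with all sample sizes equal to one.

Let $\beta^*$ be the true parameter, $\pi$ the distribution of $(X,T)$, and $\mu$ the distribution of the observed $X$. Expectations $E$ are taken under $\pi$. Define

$$G(x)=\frac{d\mu}{dF}(x),\qquad \xi(x,t)=\frac{d\pi}{d(\mu\otimes\nu)}(x,t)=\frac{w(x,t)\exp\{\beta^{*\top}q(x,t)\}}{G(x)W(t)}.$$

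Under truncation, $G$ is proportional to $g$. We use two conditions.

**(C1)** $G>0$ $F$-almost everywhere. Moreover, if $u(X)+v(T)+z^\top q(X,T)=0$ almost surely, with $u\in L^2(\mu)$ and $v\in L^2(\nu)$, then $z=0$ and $u$ is almost surely constant.

**(C2)** $\int\xi^2e^{\lambda|q|}\,d(\mu\otimes\nu)<\infty$ for some $\lambda>0$.

When $d=0$, (C1) is necessary for identifiability: if it fails, the mass of $F$ on some set can be rescaled without changing $\pi$. Condition (C2) then says that $X$ and $T$ have finite chi-square information.

An oracle who knew $G$ would use the weights $\tilde p_i=G(X_i)^{-1}/\sum_kG(X_k)^{-1}$. The first theorem says that the EL recovers all $n$ of them. We write $F\varphi=\int\varphi\,dF$.

**Theorem 2.1.** *Assume (C1) and (C2). With probability tending to one, $L$ has a unique maximizer. It satisfies*

$$\max_{i\le n}|\hat p_i/\tilde p_i-1|=o_p(1),\qquad \hat\beta-\beta^*=O_p(n^{-1/2}).$$

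*Consequently, $\hat F\varphi\to F\varphi$ in probability for every $\varphi\in L^1(F)$. If $X$ is real valued, then $\sup_y|\hat F(y)-F(y)|=o_p(1)$.*

## 3. Linear representation and its applications

Let $\tilde q$ be the residual of $q$ after projection in $L^2(\pi)$ on the functions $u(x)+v(t)$, and let $\Sigma=E(\tilde q\tilde q^\top)$. Define the operator

$$Au(x)=u(x)-E[E\{u(X)\mid T\}\mid X=x].$$

By Lemma A.2, the functions $u(x)+v(t)$ form a closed subspace, $\Sigma$ is positive definite, and $A$ is invertible on the mean-zero functions in $L^2(\mu)$.

For $\varphi\in L^1(F)$, put $h=(\varphi-F\varphi)/G$, which has mean zero under $\mu$. We say that $\varphi$ is *estimable* if $h\in L^2(\mu)$, that is, if

$$\int(\varphi-F\varphi)^2\,\frac{dF}{G}<\infty.$$

In that case let

$$s^0(x,t)=A^{-1}h(x)-E\{A^{-1}h(X)\mid T=t\},\qquad c=E(s^0q),\qquad s_\varphi=s^0-c^\top\Sigma^{-1}\tilde q.$$

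The function $s_\varphi$ has the form $u+v+z^\top q$, and

$$E(s_\varphi\mid X)=h(X),\qquad E(s_\varphi\mid T)=0,\qquad E(s_\varphi q)=0. \tag{3.1}$$

**Theorem 3.1.** *Assume (C1) and (C2). Then*

$$\hat\beta-\beta^*=n^{-1}\sum_i\Sigma^{-1}\tilde q(X_i,T_i)+o_p(n^{-1/2}),$$

*and for every estimable $\varphi$,*

$$\hat F\varphi-F\varphi=n^{-1}\sum_is_\varphi(X_i,T_i)+o_p(n^{-1/2}).$$

*In particular, $\sqrt n(\hat\beta-\beta^*)$ and $\sqrt n(\hat F\varphi-F\varphi)$ are jointly asymptotically normal with mean zero, with variances $\Sigma^{-1}$ and*

$$\sigma^2_\varphi=\int hA^{-1}h\,d\mu+c^\top\Sigma^{-1}c. \tag{3.2}$$

Taking $\varphi$ to be an indicator gives the limit of the distribution function at a point. The convergence is in fact uniform, and this yields a Bahadur representation for the quantiles.

**Theorem 3.2.** *Assume (C1) and (C2), that $X$ is real valued, and that $\int dF/G<\infty$. Then $\sqrt n(\hat F-F)$ converges weakly in $\ell^\infty(\mathbb R)$ to a tight centered Gaussian process. If $F(\zeta)=\alpha$ and $F'(\zeta)>0$, then $\hat\zeta=\inf\{y:\hat F(y)\ge\alpha\}$ satisfies*

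$$\hat\zeta=\zeta+\{\alpha-\hat F(\zeta)\}/F'(\zeta)+o_p(n^{-1/2}).$$

## 4. Efficiency comparison

The oracle estimator $\sum\tilde p_i\varphi(X_i)$ has asymptotic variance $\int h^2d\mu$. The first term of (3.2) lies between this value and $(1-\rho^2)^{-1}\int h^2d\mu$, where $\rho<1$ is the maximal correlation of $X$ and $T$. The increase is the cost of not knowing $G$, and the second term is the cost of not knowing $\beta$. Neither cost can be avoided.

**Theorem 4.1.** *Assume (C1) and (C2). The estimators $\hat\beta$ and $\hat F\varphi$, for estimable $\varphi$, are regular and asymptotically efficient. If $\varphi\in L^1(F)$ is not estimable, then no estimator of $F\varphi$ is regular at rate $\sqrt n$.*

Thus Theorem 3.1 covers every linear functional for which such a result is possible. In particular, if $\int dF/G=\infty$, then no value $F(y)\in(0,1)$ has a regular root-$n$ estimator, so this condition cannot be removed from Theorem 3.2.

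## 5. Inferences on the distribution and its quantiles

Variances can be estimated from the observed information, as Emura, Konno and Michimae (2015) proposed for double truncation. The fitted joint distribution has masses

$$\hat\pi_{ij}=\frac{\hat p_iw_{ij}\exp(\hat\beta^\top q_{ij})}{n\sum_k\hat p_kw_{kj}\exp(\hat\beta^\top q_{kj})}.$$

For a linear form $\mathcal L$ in $(a,b,\gamma)\in\mathbb R^n\times\mathbb R^n\times\mathbb R^d$, let

$$\hat V(\mathcal L)=\sup_{a,b,\gamma}\Big\{2\mathcal L(a,b,\gamma)-\sum_{i,j}\hat\pi_{ij}(a_i+b_j+\gamma^\top q_{ij})^2\Big\}.$$

Computing $\hat V$ requires solving one linear system. Variance estimation can also be avoided by using the likelihood ratio

$$R_n=2\log L(\hat p,\hat\beta)-2\sup\Big\{\log L(p,\beta):\sum p_i\varphi(X_i)=F\varphi\Big\}.$$

**Theorem 5.1.** *Assume (C1) and (C2), and let $\varphi$ be estimable and not $F$-almost surely constant.*

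*(a) In probability, $\hat V(\mathcal L)\to\sigma^2_\varphi$ for $\mathcal L=\sum\hat p_i\{\varphi(X_i)-\hat F\varphi\}a_i$, and $\hat V(\mathcal L)\to z^\top\Sigma^{-1}z$ for $\mathcal L=z^\top\gamma$.*

*(b) $R_n$ converges in distribution to $\chi^2_1$.*

Inverting the test of $F(y)=\alpha$ over $y$ gives a confidence set for the $\alpha$-quantile that needs no density estimate.

## 6. Two applications

### 6.1. Truncated data

Condition (C1) is easy to check for interval windows. Suppose that $F$ is concentrated on an open interval $J$ and charges every subinterval of $J$. Suppose also that each point of $J$ is interior to the window with positive probability. If $u(X)+v(T)=0$, then $u$ is almost everywhere constant on almost every window. It is therefore locally constant on $J$, and hence constant.

**Theorem 6.1.** *In the truncation model, (C2) holds in each of the following cases.*

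*(a) Condition (1.1) holds. The sample space and the sets $I$ may be arbitrary.*

*(b) The windows are closed intervals of $[-\infty,\infty]$, and some finite subset of $[-\infty,\infty]$ meets $K$-almost every window with $F(I)>0$.*

Part (a) and Theorem 3.2 give Woodroofe's limit theorem for $\hat F$ under double truncation. Part (b) needs no integrability condition. It contains one-sided truncation, with the set $\{\infty\}$. It also contains every design in which $F$ has bounded support and the window lengths are bounded below, since a finite grid then meets all observable windows.

For these designs the conclusions are complete. The NPMLE is uniformly consistent whenever $F$ is identifiable. It is asymptotically normal and efficient if $\int dF/g<\infty$, and otherwise no regular root-$n$ estimator of the distribution function exists.

Some condition beyond identifiability is needed in general.

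**Example 6.1.** Let $F$ be standard exponential and $I=[U,U+1]$, where $U$ has density proportional to $e^{-u/2}$ on $(-1,\infty)$. Then (C1) holds, $G(x)=\frac32e^{-x/2}$, and $\int dF/G<\infty$. The observed $X$ is exponential with rate $3/2$.

For $x\ge1$, $\xi$ is of order $e^{3x/2}$ on the strip $u\le x\le u+1$. For $x<1$, it is at most a multiple of $1+(u+1)^{-1}$. It follows that $\xi\in L^p(\mu\otimes\nu)$ for every $p<2$, but not for $p=2$.

For every $n\ge2$, the gap between the two largest observations exceeds one with probability $e^{-3/2}$. On this event the largest observation is alone in its window and lies in no other window. Its mass can then be set to any value in $(0,1)$, and the other masses rescaled, without changing $L$. So Theorem 2.1 fails, and the exponent 2 in (C2) cannot be lowered.

We do not claim that (C2) is necessary in every model, and we do not study modified estimators for the case where it fails.

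### 6.2. Regression with an unbounded response

Let $X$ be a real response and $T\in\mathbb R^d$ a covariate, and let $dF_t(x)\propto\exp(x\beta^\top t)\,dF(x)$. This is a canonical generalized linear model whose base distribution is unknown.

**Theorem 6.2.** *Suppose that $F$ is nondegenerate and that $T$ is bounded with a nonsingular covariance matrix. Suppose also that $\beta^{*\top}T$ lies in a compact interval within the interior of $\{r:\int e^{rx}dF<\infty\}$. Then (C1) and (C2) hold. If $\beta^{*\top}T\ge0$ and $\beta^{*\top}T\le0$ both have positive probability, then also $\int dF/G<\infty$.*

The first set of assumptions is the usual one for the parametric model, and it allows normal, Poisson and Gamma responses. The last assumption asks only that the baseline value $t=0$ not be an extrapolation.

## Appendix

### A.1. Proof of Theorem 2.1

Let $P=\mu\otimes\nu$, and let $\mu_n,\nu_n$ be the empirical marginals. For $a,a'\in\mathbb R^n$, put $\langle a,a'\rangle=n^{-1}\sum a_ia_i'$ and $\|a\|^2=\langle a,a\rangle$. A function of $x$ or of $t$ is identified with its vector of sample values.

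For a kernel $M(x,t)$, write $M_{ij}=M(X_i,T_j)$ and

$$\operatorname{av}(M)=n^{-2}\sum_{i,j}M_{ij},\qquad (M_nb)_i=n^{-1}\sum_jM_{ij}b_j,\qquad Mv(x)=\int M(x,t)v(t)\,d\nu(t).$$

A star denotes the adjoint. Thus $\xi v=E\{v(T)\mid X\}$ and $\xi1=\xi^*1=1$.

We use the following standard facts. If $D_i$ are i.i.d. and integrable, then $\max|D_i|=o_p(n)$, and hence $\sum D_i^2=o_p(n^2)$. If they are square integrable, then $\max|D_i|=o_p(n^{1/2})$.

**Lemma A.1.** *Let $M\in L^2(P)$, $u\in L^2(\mu)$, $v\in L^2(\nu)$ and $e=M_n1-M1$. Under (C2):*

*(a) $\operatorname{av}(M^2)=\int M^2dP+o_p(1)$ and $\max_in^{-1}\sum_jM_{ij}^2=o_p(n)$;*

*(b) $\|e\|=O_p(n^{-1/2})$ and $\max_i|e_i|=o_p(1)$;*

*(c) $\|M_nv-Mv\|=o_p(1)$;*

*(d) $\langle u,e\rangle=(\nu_n-\nu)(M^*u)+o_p(n^{-1/2})$.*

*The same statements hold with $X$ and $T$ interchanged.*

*Proof.* The diagonal terms are i.i.d., and $E|M_{ii}|=\int|M|\xi\,dP<\infty$. Hence $\sum M_{ii}^2=o_p(n^2)$. For $i\ne j$, the pair $(X_i,T_j)$ has distribution $P$. The law of large numbers for U-statistics now gives the first claim in (a). For the second, note that for every $B>0$,

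$$\max_in^{-2}\sum_jM_{ij}^2\le B^2/n+\operatorname{av}\{M^21(|M|>B)\}.$$

Let $n\to\infty$ and then $B\to\infty$.

For (b), write $e=e'+e''$, where

$$e_i'=n^{-1}\sum_{j\ne i}\{M_{ij}-M1(X_i)\},\qquad e_i''=n^{-1}\{M_{ii}-M1(X_i)\}.$$

We have $\sum e_i''^2=o_p(1)$ and $E\sum e_i'^2\le\int M^2dP$, which proves the first claim. Next split $M$ according to whether $|M|\le B$. The bounded part contributes $o_p(1)$ to $\max|e_i'|$, by Hoeffding's inequality given $X_i$ and a union bound. For the other part, the expected squared maximum is at most $\int M^21(|M|>B)\,dP$. This proves the second claim.

For bounded $v$, (c) follows from (b) applied to $M(x,t)v(t)$. The general case follows by approximating $v$ in $L^2(\nu)$, because the operator norm of $M_n$ is at most $\{\operatorname{av}(M^2)\}^{1/2}=O_p(1)$.

For bounded $u$, $\langle u,e'\rangle$ is $(n-1)/n$ times a U-statistic with square integrable kernel $u(x)\{M(x,t)-M1(x)\}$. Its Hoeffding projection is $(\nu_n-\nu)(M^*u)$, and the remainder is $O_p(n^{-1})$. Since $\|e''\|=o_p(n^{-1/2})$, (d) follows. For general $u$, approximate in $L^2(\mu)$ and use $\|e\|=O_p(n^{-1/2})$. ∎

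By (C2), the lemma applies to $\xi$, $\xi q$ and $\xi qq^\top$. Also, $Ee^{\lambda|q|/2}<\infty$ by the Cauchy–Schwarz inequality.

For a triple $\theta=(a,b,\gamma)\in\mathbb R^n\times\mathbb R^n\times\mathbb R^d$, put

$$\theta_{ij}=a_i+b_j+\gamma^\top q_{ij},\qquad N(\theta)^2=\|a\|^2+\|b\|^2+|\gamma|^2.$$

Let $Q_n(\theta,\theta')=\operatorname{av}(\xi\theta\theta')$ and $Q_n(\theta)=Q_n(\theta,\theta)$. We call $\theta$ *balanced* if $a$ and $b$ have the same mean. The shift to $(a-r,b+r,\gamma)$, for a constant $r$, leaves every $\theta_{ij}$ unchanged, and a suitable shift balances any triple.

**Lemma A.2.** *Assume (C1) and (C2). There is $\kappa\in(0,1]$ such that*

$$E(u+v+z^\top q)^2+(\mu u-\nu v)^2\ge\kappa\{\mu(u^2)+\nu(v^2)+|z|^2\} \tag{A.1}$$

*for all $u,v,z$. With probability tending to one, $Q_n(\theta)\ge(\kappa/2)N(\theta)^2$ for all balanced $\theta$. Also, $Q_n(\theta)\le O_p(1)N(\theta)^2$ uniformly in $\theta$.*

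*Proof.* Let $m_1=E(q\mid X)$ and $m_2=E(q\mid T)$. The left side of (A.1) equals

$$\mu(u^2)+\nu(v^2)+2\mu(u\,\xi v)+2z^\top\{\mu(um_1)+\nu(vm_2)\}+z^\top E(qq^\top)z+(\mu u-\nu v)^2. \tag{A.2}$$

The kernel $\xi$ is Hilbert–Schmidt, so the operator of this form is the identity plus a compact operator. It is nonnegative, and it is injective by (C1). The Fredholm alternative gives (A.1).

The empirical form is

$$\begin{aligned}Q_n(\theta)={}&\langle a^2,\xi_n1\rangle+\langle b^2,\xi_n^*1\rangle+2\langle a,\xi_nb\rangle\\&+2\gamma^\top\{\langle a,(\xi q)_n1\rangle+\langle b,(\xi q)_n^*1\rangle\}+\gamma^\top\operatorname{av}(\xi qq^\top)\gamma.\end{aligned}$$

The upper bound follows from Lemma A.1.

For the lower bound, let $\varepsilon=\kappa/8$. Choose finite-dimensional spaces $\mathcal U\subset L^2(\mu)$ and $\mathcal V\subset L^2(\nu)$, and a kernel $\xi'\in\mathcal U\otimes\mathcal V$ within $\varepsilon$ of $\xi$ in $L^2(P)$. Let both spaces contain the constants, and let them contain the components of $m_1$ and $m_2$, respectively.

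In the display for $Q_n$, make the following replacements: $\xi_n1$ and $\xi_n^*1$ by $1$; $\langle a,\xi_nb\rangle$ by $\langle a,\xi_n'b\rangle$; $(\xi q)_n1$ and $(\xi q)_n^*1$ by $m_1$ and $m_2$; and $\operatorname{av}(\xi qq^\top)$ by $E(qq^\top)$. By Lemma A.1, the total error is at most $\{\varepsilon+o_p(1)\}N(\theta)^2$, uniformly in $\theta$. Add the term $(\langle a,1\rangle-\langle b,1\rangle)^2$, which vanishes for balanced $\theta$.

Now write $a=u+a^\perp$ and $b=v+b^\perp$, where $u\in\mathcal U$ and $v\in\mathcal V$ are the projections for $\langle\cdot,\cdot\rangle$. The modified form is $\|a^\perp\|^2+\|b^\perp\|^2$ plus a form in $(u,v,\gamma)$ alone. The latter has finitely many coefficients, and they converge to those of (A.2) with $\xi'$ in place of $\xi$. By (A.1), the modified form is at least $\{\kappa-\varepsilon-o_p(1)\}N(\theta)^2$. This proves the lower bound. ∎

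**Pairs with large $q$.** Let $L_n=(\log n)^2$ and $\mathcal D=\{(i,j):|q_{ij}|>L_n\}$. By (C2), $\sum_{i,j}\xi_{ij}e^{\lambda|q_{ij}|/2}=O_p(n^2)$. Therefore

$$\sum_{(i,j)\in\mathcal D}\xi_{ij}e^{\lambda|q_{ij}|/4}=O_p(n^{-k})\quad\text{for every }k. \tag{A.3}$$

In every exponent below, $a$ and $b$ are bounded and $|\gamma|\le2/L_n$. All other factors are at most polynomial in $n$ and $|q_{ij}|$. Thus the pairs in $\mathcal D$ contribute $O_p(n^{-k})$ to each sum, and $O_p(n^{-k})N(\theta)^2$ to each quadratic form. We call such contributions negligible. When $d=0$, $\mathcal D$ is empty.

**Localization.** In (2.1), substitute $p_i=e^{a_i}/\{nG(X_i)\}$, $\eta_j=b_j-\log W(T_j)$ and $\beta=\beta^*+\gamma$. After division by $n$, and up to a constant, it becomes

$$\Psi(\theta)=\operatorname{av}(\xi e^\theta)-n^{-1}\sum_i\theta_{ii}.$$

Let $\psi(y)=e^y-1-y$, which satisfies $\psi(y)\ge y^2/(2+|y|)$. Then $\Psi(\theta)-\Psi(0)=\operatorname{av}\{\xi\psi(\theta)\}-\Lambda(\theta)$, where

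$$\Lambda(\theta)=\langle a,1-\xi_n1\rangle+\langle b,1-\xi_n^*1\rangle+\gamma^\top\Big\{n^{-1}\sum_iq_{ii}-\operatorname{av}(\xi q)\Big\}.$$

By Lemma A.1(b) and the central limit theorem, $|\Lambda(\theta)|\le O_p(n^{-1/2})N(\theta)$ uniformly in $\theta$. Both $\Psi$ and $\Lambda$ are invariant under shifts.

Let $\theta=(a,b,\gamma)$ minimize $\Psi$ over the box

$$\max|a_i|\le1,\qquad\max|b_j|\le1,\qquad|\gamma|\le1/L_n.$$

Let $\hat\theta=(\hat a,\hat b,\hat\gamma)=(a-r,b+r,\gamma)$ be its balanced version, so that $|r|\le1$. Outside $\mathcal D$ we have $|\theta_{ij}|\le3$. Since $\Psi(\theta)\le\Psi(0)$,

$$Q_n(\hat\theta)/5-O_p(n^{-2})\le\operatorname{av}\{\xi\psi(\hat\theta)\}\le O_p(n^{-1/2})N(\hat\theta).$$

Lemma A.2 then gives

$$N(\hat\theta)=O_p(n^{-1/2}),\qquad\operatorname{av}\{\xi\psi(\hat\theta)\}=O_p(n^{-1}). \tag{A.4}$$

In particular, the constraint on $\gamma$ is inactive with probability tending to one.

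As $|\hat b_j|\le2$, we have $\|e^{\hat b}-1\|=O_p(n^{-1/2})$. By Lemma A.1(a,b) and the Cauchy–Schwarz inequality,

$$\max_i|(\xi_ne^{\hat b})_i-1|\le\max_i|(\xi_n1)_i-1|+o_p(n^{1/2})\|e^{\hat b}-1\|=o_p(1).$$

Moreover, $\hat\gamma^\top q_{ij}=o_p(1)$ uniformly outside $\mathcal D$. The same reasoning applies to the columns. Hence, uniformly in $i$ and $j$, the derivatives at $\theta$ satisfy

$$n\frac{\partial\Psi}{\partial a_i}=e^{\hat a_i}\{1+o_p(1)\}-1,\qquad n\frac{\partial\Psi}{\partial b_j}=e^{\hat b_j}\{1+o_p(1)\}-1. \tag{A.5}$$

The rest of the argument holds with probability tending to one. If some $a_i=1$, optimality requires $\partial\Psi/\partial a_i\le0$. Then (A.5) gives $1-r=\hat a_i\le1/2$, so $r\ge1/2$. In the same way, $b_j=-1$ forces $r\ge1/2$, while $a_i=-1$ or $b_j=1$ forces $r\le-1/2$.

The two kinds of active constraint therefore cannot occur together. A small shift in the appropriate direction moves $\theta$ into the interior of the box without changing $\Psi$. By convexity, $\theta$ and $\hat\theta$ are global minimizers.

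The derivatives in (A.5) now vanish, so

$$\max|\hat a_i|+\max|\hat b_j|=o_p(1). \tag{A.6}$$

The Hessian of $\Psi$ at any point has the same null space as $Q_n$. By Lemma A.2, this null space consists of the shifts. Hence $L$ has a unique maximizer, given by $\hat p_i\propto e^{\hat a_i}/G(X_i)$ and $\hat\beta=\beta^*+\hat\gamma$.

The two estimates in the theorem follow from (A.4) and (A.6). Since $\mu(\varphi/G)=F\varphi$, the law of large numbers gives $\hat F\varphi\to F\varphi$. Uniform consistency follows from the convergence of $\hat F(y)$ and $\hat F(y-)$ at each $y$, by monotonicity. ∎

### A.2. Proof of Theorem 3.1

Fix $s=u+v+z^\top q$, with $u\in L^2(\mu)$ and $v\in L^2(\nu)$. Let $\theta_s$ be the triple $(u,v,z)$ evaluated on the sample. The derivative of $\Psi$ at $\hat\theta$ in the direction $\theta_s$ is zero, so

$$n^{-1}\sum_is_{ii}=\operatorname{av}(\xi s)+Q_n(\theta_s,\hat\theta)+\operatorname{av}\{\xi s\psi(\hat\theta)\}. \tag{A.7}$$

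We treat the three terms in turn.

The first is $\langle u,\xi_n1\rangle+\langle v,\xi_n^*1\rangle+z^\top\langle1,(\xi q)_n1\rangle$. Applying Lemma A.1(d) to each part gives

$$\operatorname{av}(\xi s)=Es+(\mu_n-\mu)E(s\mid X)+(\nu_n-\nu)E(s\mid T)+o_p(n^{-1/2}).$$

For the second, note that $(\xi s)_n1=u\cdot\xi_n1+\xi_nv+z^\top(\xi q)_n1$. By Lemma A.1(b,c), this vector is within $o_p(1)$ of $E(s\mid X)$ in the norm $\|\cdot\|$. Similarly, $(\xi s)_n^*1$ is within $o_p(1)$ of $E(s\mid T)$, and $\operatorname{av}(\xi sq)\to E(sq)$. Therefore, uniformly in $\theta=(a,b,\gamma)$,

$$Q_n(\theta_s,\theta)=\langle E(s\mid X),a\rangle+\langle E(s\mid T),b\rangle+\gamma^\top E(sq)+o_p(1)N(\theta). \tag{A.8}$$

For the third, we have

$$\max_{(i,j)\notin\mathcal D}|s_{ij}|\le\max|u(X_i)|+\max|v(T_j)|+|z|L_n=o_p(n^{1/2}). \tag{A.9}$$

By (A.3) and (A.4), the third term is $o_p(n^{-1/2})$.

Take $s$ to be a component of $\Sigma^{-1}\tilde q$. Both of its conditional means vanish, and $E(\Sigma^{-1}\tilde qq^\top)$ is the identity matrix. Thus (A.7) is the stated representation of $\hat\gamma$.

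Next take $s=s_\varphi$. By (3.1),

$$n^{-1}\sum_is_{ii}=\langle h,1+\hat a\rangle+o_p(n^{-1/2}).$$

Also, $|\langle h,\psi(\hat a)\rangle|\le\max|h(X_i)|\,O_p(\|\hat a\|^2)=o_p(n^{-1/2})$. Consequently,

$$\Delta:=\langle h,e^{\hat a}\rangle=n^{-1}\sum_is_\varphi(X_i,T_i)+o_p(n^{-1/2}). \tag{A.10}$$

Finally, $\hat F\varphi-F\varphi=\Delta/\langle1/G,e^{\hat a}\rangle$, and the denominator tends to one by (A.6). Formula (3.2) holds because $s^0$ is orthogonal to $\tilde q$. ∎

### A.3. Proof of Theorem 3.2

Let $h_y=\{1(x\le y)-F(y)\}/G$. The functions $1(x\le y)/G$ form a VC class with envelope $1/G\in L^2(\mu)$, so $\{h_y\}$ is $\mu$-Donsker. In particular, it is totally bounded in $L^2(\mu)$.

For a Donsker class with a square integrable envelope, the class of squares is Glivenko–Cantelli [van der Vaart and Wellner (1996), Lemma 2.10.14]. Applied to differences, this shows that $\|h_y-h_{y'}\|$ converges to the $L^2(\mu)$ distance uniformly in $y$ and $y'$.

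With a factor $1+o_p(1)$ that does not depend on $y$,

$$\sqrt n\{\hat F(y)-F(y)\}=\{1+o_p(1)\}\big\{\sqrt n\,\mu_nh_y+\sqrt n\langle h_y,e^{\hat a}-1\rangle\big\}.$$

The first term in braces is asymptotically equicontinuous for the $L^2(\mu)$ distance. By (A.4), the increments of the second are at most $O_p(1)\|h_y-h_{y'}\|$, so it is asymptotically equicontinuous as well. Theorem 3.1 gives the finite-dimensional limits, and weak convergence follows.

The map $y\mapsto h_y$ is continuous in $L^2(\mu)$ at $\zeta$, so the limit process is continuous at $\zeta$. The $\alpha$-quantile is Hadamard differentiable at $F$, tangentially to functions $k$ that are continuous at $\zeta$, with derivative $-k(\zeta)/F'(\zeta)$ [van der Vaart (1998), Lemma 21.3]. The delta method completes the proof. ∎

### A.4. Proof of Theorem 4.1

Let $s'=k(x)+l(t)+z^\top q$, with $k$ and $l$ bounded. For small $\varepsilon$, the distribution proportional to $e^{\varepsilon s'}\pi$ satisfies (1.2), with parameter $\beta^*+\varepsilon z$ and base distribution proportional to $e^{\varepsilon k}F$. This is a regular exponential family with score $s'-Es'$.

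Along this family, the derivatives of $\beta$ and $F\varphi$ at $\varepsilon=0$ are

$$z=E(\Sigma^{-1}\tilde q\,s'),\qquad\int(\varphi-F\varphi)k\,dF=\int hk\,d\mu.$$

For estimable $\varphi$, the second derivative equals $E(s_\varphi s')$, by (3.1). Both $s_\varphi$ and the components of $\Sigma^{-1}\tilde q$ lie in the closure of the scores, so they are the efficient influence functions. An estimator that is asymptotically linear in the efficient influence function is regular and efficient [van der Vaart (1998), Lemma 25.23]. Theorem 3.1 therefore gives the first claim.

If $h\notin L^2(\mu)$, the information bounds $(\int hk\,d\mu)^2/\operatorname{var}_\mu(k)$ of the submodels with $s'=k$ are unbounded. By the convolution theorem, the limit law of a regular estimator would have normal convolution factors of arbitrarily large variance. No probability distribution has this property. ∎

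### A.5. Proof of Theorem 5.1

We have $\hat\pi_{ij}=n^{-2}\xi_{ij}e^{\hat\theta_{ij}}$. Let $\hat Q$ be the form $Q_n$ with these weights. By (A.4) and (A.6), $\hat\theta_{ij}=o_p(1)$ uniformly outside $\mathcal D$. Hence (A.8) also holds for $\hat Q$. Moreover, with probability tending to one, $\hat Q(\delta)\ge(\kappa/4)N(\delta)^2$ for all balanced $\delta$, even if the pairs in $\mathcal D$ are omitted. Taking $\theta=\theta_s$ in (A.8) gives $\hat Q(\theta_s)\to Es^2$.

(a) Put $\hat h_i=n\hat p_i\{\varphi(X_i)-\hat F\varphi\}$. Then

$$\|\hat h-h\|\le o_p(1)\|h\|+O_p(n^{-1/2})\|1/G\|=o_p(1),$$

since $1/G\in L^1(\mu)$ implies $\|1/G\|=o_p(n^{1/2})$.

Take $s=s_\varphi$ for the first linear form and $s=z^\top\Sigma^{-1}\tilde q$ for the second. In both cases $\mathcal L$ is shift invariant, and (A.8) gives $\mathcal L(\delta)=\hat Q(\theta_s,\delta)+o_p(1)N(\delta)$ uniformly in $\delta$. Thus

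$$2\mathcal L(\theta_s+\delta)-\hat Q(\theta_s+\delta)=Es^2+o_p(1)\{1+N(\delta)\}-\hat Q(\delta).$$

The supremum over balanced $\delta$ is $Es^2+o_p(1)$.

(b) Write $s=s_\varphi=u+v+z^\top q$ and $\sigma^2=\sigma_\varphi^2$. By (3.1), $\sigma^2=\int hu\,d\mu>0$. For $\delta=(a,b,\gamma)$, let

$$D(\delta)=\Psi(\hat\theta+\delta)-\Psi(\hat\theta)=\sum_{i,j}\hat\pi_{ij}\psi(\delta_{ij}).$$

Then $R_n$ is the infimum of $2nD(\delta)$ over the feasible $\delta$, namely those with $\langle h,e^{\hat a+a}\rangle=0$. By (A.10), it suffices to prove that $R_n=n\Delta^2/\sigma^2+o_p(1)$.

*Upper bound.* Take $\delta=-t\theta_s$. For fixed $C$, and uniformly in $|t|\le Cn^{-1/2}$,

$$\langle h,e^{\hat a-tu}\rangle=\Delta-t\{\sigma^2+o_p(1)\}.$$

By continuity, there is a feasible point with $t=\Delta/\sigma^2+o_p(n^{-1/2})$. By (A.9), its value is $D(\delta)=t^2\sigma^2/2+o_p(n^{-1})$. Hence $R_n\le n\Delta^2/\sigma^2+o_p(1)$.

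*Lower bound.* Since the upper bound is $O_p(1)$, we need only consider balanced feasible $\delta$ with $D(\delta)\le C/n$, for fixed $C$.

A balanced triple with $N(\delta)=Bn^{-1/2}$ has $|\delta_{ij}|\le2B+1$ outside $\mathcal D$, once $n$ is large. For such a triple,

$$D(\delta)\ge\frac{\kappa B^2}{4n(2B+3)},$$

which exceeds $C/n$ when $B$ is large. As $D$ is convex and $D(0)=0$, all the triples under consideration have $N(\delta)\le Bn^{-1/2}$. In particular, their components $a$ and $b$ are bounded by $B$. The estimates below are uniform over these triples.

Write $e^{\hat a+a}=e^{\hat a}+a+(e^{\hat a}-1)(e^a-1)+\psi(a)$. The last two terms contribute at most $\max|h(X_i)|\,O_p(n^{-1})=o_p(n^{-1/2})$ to the constraint. Feasibility therefore gives $\langle h,a\rangle=-\Delta+o_p(n^{-1/2})$. By (A.8) and (A.9),

$$\sum_{i,j}\hat\pi_{ij}s_{ij}(e^{\delta_{ij}}-1)=\hat Q(\theta_s,\delta)+\sum_{i,j}\hat\pi_{ij}s_{ij}\psi(\delta_{ij})=-\Delta+o_p(n^{-1/2}).$$

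For $r<1$ and all $y$, calculus shows that

$$\psi(y)\ge r(e^y-1)+r+\log(1-r).$$

Apply this outside $\mathcal D$, with $y=\delta_{ij}$ and $r=-s_{ij}\Delta/\sigma^2$. These values of $r$ are uniformly $o_p(1)$, by (A.9). Summing against $\hat\pi_{ij}$ gives

$$D(\delta)\ge\frac{\Delta^2}{\sigma^2}-\frac{\Delta^2}{2\sigma^4}\hat Q(\theta_s)+o_p(n^{-1})=\frac{\Delta^2}{2\sigma^2}+o_p(n^{-1}).$$

This matches the upper bound. ∎

### A.6. Proofs of Theorems 6.1 and 6.2

*Proof of Theorem 6.1.* Let $\alpha_0=\int g\,dF$ be the probability of being observed. Then $G=g/\alpha_0$, $d\nu=F(I)\,dK/\alpha_0$ and $d\pi=1(x\in I)\,dF\,dK/\alpha_0$. Therefore

$$\int\xi^2dP=\int\xi\,d\pi=\iint\frac{1(x\in I)}{g(x)F(I)}\,dF(x)\,dK(I). \tag{A.11}$$

By the Cauchy–Schwarz inequality, this is at most the geometric mean of the two integrals in (1.1). This proves (a).

For (b), assign each window to one point of the finite set that it contains. Fix such a point $x_0$, and let $K_0$ be the restriction of $K$ to its windows $[U,V]$. By symmetry, it suffices to bound the part of (A.11) that comes from $K_0$ and from $x\le x_0$.

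In this region, $x\in I$ if and only if $U\le x$. Moreover,

$$g(x)\ge H_1(x):=K_0(U\le x),\qquad F(I)\ge H_2(U):=F([U,x_0]).$$

So we need to show that

$$\iint_{U\le x\le x_0}\frac{dF\,dK_0}{H_1(x)H_2(U)}<\infty.$$

If the domain has measure zero, there is nothing to prove. Otherwise, some $y\le x_0$ has $H_1(y)>0$ and $H_2(y)>0$. We cover the domain by three parts.

- On $\{x\le y\}$, we have $H_2(U)\ge H_2(y)$. Integrating first over $U$ bounds this part by $1/H_2(y)$.
- On $\{U\ge y\}$, we have $H_1(x)\ge H_1(y)$. Integrating first over $x$ bounds this part by $1/H_1(y)$.
- On $\{U<y<x\}$, the integrand is at most $1/\{H_1(y)H_2(y)\}$.

All three parts are finite. ∎

*Proof of Theorem 6.2.* Here $G>0$, and $\pi$ is equivalent to $F\otimes\nu$. If $u(x)+v(t)+xz^\top t=0$ almost everywhere, then $(x-x')z^\top(t-t')=0$ for almost all $x,x',t,t'$. The nondegeneracy assumptions give $z=0$, and then $u$ is constant. This proves (C1).

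Let $|T|\le B$, let $[r_0,r_1]$ be the compact interval, and let $f_t=dF_t/dF$. The constant $W(t)$ is bounded above and away from zero, so $f_t(x)\le C(e^{r_0x}+e^{r_1x})$. Since $\int f_t(x)\,d\nu(t)=G(x)$,

$$\int\xi^2e^{\lambda|q|}dP=\iint\frac{f_t(x)^2}{G(x)}e^{\lambda|tx|}\,d\nu\,dF\le C\int(e^{r_0x}+e^{r_1x})e^{\lambda B|x|}\,dF.$$

The right side is finite for small $\lambda$, which proves (C2).

Finally, $G(x)\ge\nu\{t:x\beta^{*\top}t\ge0\}/\sup_tW(t)$. Under the last assumption, this is bounded away from zero. ∎
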